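\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\bdy}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\cov}{\mathscr{C}}
\newcommand{\levip}{\mathfrak{p}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Volume Approximations Via Averaging]{Volume Approximations of Strongly Pseudoconvex Domains Via Averaging}
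\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gupta expresses the asymptotic error of best volume approximation of a $\cont^4$-smooth strongly pseudoconvex domain in $\C^2$ in terms of Fefferman's hypersurface measure. We give a short proof, based on Taylor's formula and on averaging over small boundary balls. It needs no tilings, Darboux coordinates or power diagrams. The same argument covers $\cont^2$-smooth domains in every dimension, and so establishes the formula that Gupta conjectured in $\C^d$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}

Let $\Om=\{\rho<0\}\subset\C^d$ be a bounded $\cont^2$-smooth strongly pseudoconvex domain, and let $\omega$ be the Euclidean volume form. Fefferman \cite{Fe} attached to $\bdy\Om$ a measure $\sigma_\Om$, independent of the defining function $\rho$, by the rule
\[
\sigma_\Om\wedge d\rho=4^{\frac{d}{d+1}}M(\rho)^{\frac{1}{d+1}}\omega,
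\qquad
M(\rho)=-\det\begin{pmatrix}\rho&\rho_{\overline{z_k}}\\ \rho_{z_j}&\rho_{z_j\overline{z_k}}\end{pmatrix}.
\]
Its counterpart in convex geometry is affine surface area. By results of Gruber \cite{Gru}, Ludwig \cite{Lu} and B\"or\"oczky \cite{Bo}, affine surface area determines how well a smooth convex body can be approximated in volume by polytopes with many facets. Barrett \cite{Bar} raised the problem of finding a holomorphic analogue.

Gupta \cite{Gu} found one in $\C^2$. Given $f\in\cont(\overline\Om\times\bdy\Om)$, she considers the class $\mathcal P_n(f)$ of those sets
\[
P=\{z\in\Om:|f(z,w^j)|>\de_j,\ j=1,\dots,n\},\qquad w^j\in\bdy\Om,\ \de_j>0,
\]
that are relatively compact in $\Om$. Her main result \cite[Theorem 1.1]{Gu} is the following theorem for $d=2$ and $\cont^4$-smooth $\Om$. The formula for general $d$ is conjectured in \cite[(1.5)]{Gu}.

\begin{theorem}\label{thm_main}
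Let $\Om\subset\subset\C^d$, $d\geq2$, be a domain with a $\cont^2$-smooth strictly plurisubharmonic defining function $\rho$, and let $\levip$ be the Levi polynomial of $\rho$. Assume that $f\in\cont(\overline\Om\times\bdy\Om)$ has the following properties.
\begin{itemize}
\item[$(i)$] The zero set of $f$ is $\{(w,w):w\in\bdy\Om\}$.
\item[$(ii)$] For some $\eta>1$ and $\tau>0$, we have $f=a\levip+O(|\levip|^\eta)$ on the set $\{(z,w)\in\overline\Om\times\bdy\Om:\|z-w\|\leq\tau\}$, where $a$ is continuous and zero-free on that set.
\end{itemize}
Then, as $n\to\infty$,
\begin{equation}\label{eq_main}
v_n:=\inf\{\vol(\Om\setminus P):P\in\mathcal P_n(f)\}\sim\frac12\,c_d\left(\int_{\bdy\Om}\sigma_\Om\right)^{\frac{d+1}{d}}\frac1{n^{1/d}},
\end{equation}
where $c_d\in(0,\infty)$ depends only on $d$.
\end{theorem}

Since \eqref{eq_main} determines the constant, $c_2$ is the number called $l_{\operatorname{kor}}$ in \cite{Gu}.

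The proof in \cite{Gu} divides $\bdy\Om$ into patches that stay fixed as $n\to\infty$, and compares each patch with the Siegel domain. A patch carries an unbounded number of the cuts $\{|f(\cdot,w^j)|\leq\de_j\}$, so the comparison must be accurate at all small scales. This requires a contact transformation with second-order estimates \cite[\S5]{Gu}. It also requires a doubling inequality for arbitrary unions of cuts, for which power diagrams in the Heisenberg group are introduced \cite[\S3 and Appendix]{Gu}. The asymptotics on the Siegel domain come from a separate tiling argument \cite[\S4]{Gu}.

We use instead boundary balls that shrink with $n$, at such a rate that a typical ball carries a \emph{bounded} number of cuts. Only one scale then matters. Taylor's formula supplies the comparison with the model, and the errors in volume can be added up one cut at a time. Both halves of \eqref{eq_main} follow by averaging. For the lower bound, we restrict a cover of $\bdy\Om$ to a random ball. For the upper bound, we copy a good model cover into a sequence of random balls, and discard the cuts made superfluous by earlier balls. No asymptotic formula has to be proved for the model.

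Several ingredients are borrowed. The use of the Siegel domain and the proof of Lemma \ref{lem_const} follow \cite{Gu}. The coordinates of Section \ref{sec_local} are a version of the osculating Heisenberg coordinates of Folland and Stein \cite{FS}. Averaging over a moving ball is a familiar source of lower bounds; see \cite{SS}, for example. Assigning each point to the first random ball that contains it is the idea of Matheron's dead leaves model and of the random partitions in \cite{CKR} and \cite{NT}. Among related works, \cite{DI} proves a quantization formula on Carnot groups by means of tilings, and \cite{AGY} treats a different class of polyhedra in strongly $\C$-convex domains. The sources of the cuts in \cite{AGY} are independent, which costs a logarithmic factor; here it is whole covers of balls that are placed independently. Our proof relies on no result from these papers.

\medskip
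\noindent{\bf Organization of the paper.} Section \ref{sec_prelim} restates the problem in terms of covers of $\bdy\Om$. The constant is defined in Section \ref{sec_model}. Section \ref{sec_local} compares small balls in $\bdy\Om$ with the model, and Section \ref{sec_proof} contains the two averaging arguments.

\section{Preliminaries}\label{sec_prelim}

We fix $\Om$, $\rho$ and $f$ as in Theorem \ref{thm_main}. All $O$- and $o$-estimates are uniform in the points involved. The Levi polynomial and the Levi form of $\rho$ are
\begin{align*}
\levip(z,w)&=\sum_j\rho_{z_j}(w)(z_j-w_j)+\frac12\sum_{j,k}\rho_{z_jz_k}(w)(z_j-w_j)(z_k-w_k),\\
L_w(u,v)&=\sum_{j,k}\rho_{z_j\overline{z_k}}(w)u_j\overline{v_k}.
\end{align*}
For $w\in\bdy\Om$, Taylor's formula reads
\begin{equation}\label{eq_taylor}
-2\rea\levip(z,w)=-\rho(z)+L_w(z-w,z-w)+o(\|z-w\|^2).
\end{equation}

We normalize $\sigma_\Om$ and $f$ by setting
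\[
\lam=(4M(\rho))^{-\frac1{d+1}}\ \text{on }\bdy\Om,\qquad
\mu=4^{\frac{1-d}{d+1}}\sigma_\Om,\qquad
D(z,w)=\left(\frac{2\lam(w)|f(z,w)|}{|a(w,w)|}\right)^{\frac12}.
\]
Thus $\mu\wedge\lam\,d\rho=\omega$. By $(ii)$,
\begin{equation}\label{eq_Dp}
D(z,w)^2=(1+o(1))\,2\lam(w)|\levip(z,w)|\qquad\text{as }\|z-w\|\to0.
\end{equation}
Moreover, there is a $c>0$ such that
\begin{equation}\label{eq_eucl}
D(z,w)\geq c\|z-w\|\qquad\text{on }\overline\Om\times\bdy\Om.
\end{equation}
Near the diagonal, this follows from \eqref{eq_taylor}, \eqref{eq_Dp} and the positivity of $L_w$. Elsewhere, it follows from $(i)$ and compactness.

\begin{definition}\label{def_cover}
The \emph{cut} and the \emph{ball} with \emph{source} $w\in\bdy\Om$ and \emph{radius} $s>0$ are
\[
C(w,s)=\{z\in\overline\Om:D(z,w)\leq s\},\qquad K(w,s)=C(w,s)\cap\bdy\Om.
\]
A \emph{cover} of $E\subset\bdy\Om$ is a finite family $\cov$ of cuts, with specified sources and radii, such that each cut meets $E$ and their union contains $E$. We write $N(\cov)$ for the number of cuts and $V(\cov)$ for the volume of their union. The largest radius is the \emph{mesh} of $\cov$.
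\end{definition}

The cuts are exactly the sets $\{z\in\overline\Om:|f(z,w)|\leq\de\}$. Those removed from $\Om$ to form some $P\in\mathcal P_n(f)$ cover $\bdy\Om$, because an uncovered boundary point would lie in $\overline P$. Conversely, if we slightly increase the radii in a cover of $\bdy\Om$, the complement of the cuts becomes relatively compact in $\Om$, while $V$ changes as little as we please. Hence
\begin{equation}\label{eq_vn}
v_n=\inf\{V(\cov):\cov\text{ is a cover of }\bdy\Om,\ N(\cov)\leq n\}.
\end{equation}

We will twice use \emph{Vitali's selection}: go through a finite family of cuts in order of decreasing radius, and select each cut that is disjoint from those already selected. Every member of the family then meets a selected cut whose radius is at least as large.

\section{Approximating the Model Domain}\label{sec_model}

On the Siegel domain $\Sg=\{\ima z_d>\|\zt\|^2\}$, where $\zt=(z_1,\dots,z_{d-1})$, we use the coordinates $x=(\zt,t,h)$ with $t=\rea z_d$ and $h=\ima z_d-\|\zt\|^2$. Thus $\overline\Sg=\{h\geq0\}$. Let $\mu_\Sg$ be Lebesgue measure in $(\zt,t)$ on $\bdy\Sg=\{h=0\}$. With $\langle\zt,\zt'\rangle=\sum\zt_j\overline{\zt_j'}$, put
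\[
g(x,x')=|h-h'|+\|\zt-\zt'\|^2+i\big(t-t'+2\ima\langle\zt,\zt'\rangle\big),\qquad D_\Sg=|g|^{\frac12}.
\]
This is the Kor\'anyi--Cygan metric (cf.\ \cite{Cy}). To check the triangle inequality, note that
\[
g(x,x')+g(x',x'')+2\langle\zt'-\zt'',\zt-\zt'\rangle
\]
has the same imaginary part as $g(x,x'')$, a real part at least as large, and modulus at most $(D_\Sg(x,x')+D_\Sg(x',x''))^2$.

Cuts $C_\Sg(y,s)$, balls $K_\Sg(y,s)$ and covers are defined from $D_\Sg$ as in Definition \ref{def_cover}. The \emph{dilation} $(\zt,t,h)\mapsto(r\zt,r^2t,r^2h)$ multiplies $D_\Sg$ by $r$, $\mu_\Sg$ by $r^{2d}$ and volume by $r^{2d+2}$. A translation and a shear in $t$ carry $C_\Sg(y,s)$ to $C_\Sg(0,s)$. So there are dimensional constants $\alpha,\beta>0$ with
\begin{equation}\label{eq_modelvol}
\vol(C_\Sg(y,s))=\alpha s^{2d+2},\qquad\mu_\Sg(K_\Sg(y,s))=\beta s^{2d}.
\end{equation}
For $\eps>0$, set
\[
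\ell(\eps)=\beta^{-1-\frac1d}\inf\big\{N(\cov)^{\frac1d}V(\cov):\cov\text{ is a cover of }K_\Sg(0,1)\text{ of mesh at most }\eps\big\}.
\]

\begin{lemma}\label{lem_const}
As $\eps$ decreases to $0$, $\ell(\eps)$ increases to a limit $\ell\in(0,\infty)$.
\end{lemma}

\begin{proof}
Monotonicity is clear. For $\eps\leq1$, take a maximal subset of $K_\Sg(0,1)$ with mutual distances greater than $\eps$. The balls of radius $\eps/2$ about its points are disjoint and lie in $K_\Sg(0,3/2)$, so it has $N\leq(3/\eps)^{2d}$ points. The cuts of radius $\eps$ at these points form a cover with $N^{1/d}V\leq N^{1+1/d}\alpha\eps^{2d+2}\leq3^{2d+2}\alpha$.

In the other direction, apply Vitali's selection to any cover, and let $s_i$ be the selected radii. Tripling them gives a cover, so $\sum(3s_i)^{2d}\geq1$. By disjointness and H\"older's inequality,
\[
N^{\frac1d}V\geq\alpha N^{\frac1d}\sum s_i^{2d+2}\geq\alpha\Big(\sum s_i^{2d}\Big)^{1+\frac1d}\geq3^{-2d-2}\alpha.\qedhere
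\]
\end{proof}

\section{Local Estimates at a Single Scale}\label{sec_local}

For $q\in\bdy\Om$, choose an $L_q$-orthonormal basis $e_1,\dots,e_d$ of $\C^d$ whose first $d-1$ vectors span $\ker\partial\rho(q)$. Using the Gram--Schmidt process on finitely many patches, we make this choice Borel in $q$. Define $\Phi_q=(\zt,t,h)$ by
\[
\zt_j(z)=\sqrt{\lam(q)}\,L_q(z-q,e_j)\ \ (j<d),\qquad t(z)=2\lam(q)\ima\levip(z,q),\qquad h(z)=-\lam(q)\rho(z).
\]
Then $\Phi_q(q)=0$, and the preimages of $\overline\Sg$ and $\bdy\Sg$ are $\overline\Om$ and $\bdy\Om$.

\begin{lemma}\label{lem_chart}
The maps $\Phi_q$ are uniformly bi-Lipschitz diffeomorphisms on Euclidean balls of a fixed radius about $q$, and their images contain a fixed neighborhood of $0$. Within Euclidean distance $O(r)$ of $q$, the following hold as $r\to0$.
\begin{itemize}
\item[$(a)$] $\Phi_q$ carries $\vol$ to $\vol$, and $\mu$ to $\mu_\Sg$, up to factors $1+o(1)$.
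\item[$(b)$] $D(z,w)=(1+o(1))D_\Sg(\Phi_qz,\Phi_qw)+o(r)$ for $z\in\overline\Om$ and $w\in\bdy\Om$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\lam=\lam(q)$ and $L=L_q$.

{\bf 1.} Take unitary coordinates in which $\partial\rho(q)=\gamma\,dz_d$, and put $\Lambda=\det(\rho_{z_j\overline{z_k}}(q))_{j,k<d}$. Then $M(\rho)(q)=|\gamma|^2\Lambda$. The differential of $(\zt,-h+it)$ at $q$ is complex linear and block triangular, with last component $2\lam\gamma\,dz_d$. The absolute value $J$ of the real Jacobian of $\Phi_q$ therefore satisfies
\[
J(q)=\lam^{d-1}\Lambda\cdot4\lam^2|\gamma|^2=1.
\]
The maps $\Phi_q$ are uniformly bounded in $\cont^2$, so the inverse function theorem gives the first assertion. Since $\mu\wedge\lam(w)d\rho=\omega$ at $w\in\bdy\Om$, the density of $\Phi_q^*\mu_\Sg$ with respect to $\mu$ is $J(w)\lam(w)/\lam(q)$. Both this density and $J$ are $1+o(1)$, which proves $(a)$.

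{\bf 2.} Put $u=z-w$. We claim that
\begin{equation}\label{eq_cocycle}
\levip(z,w)=\levip(z,q)-\levip(w,q)+L(u,w-q)+o(r^2).
\end{equation}
The second-order Taylor polynomial of $\rho$ at $q$ is $2\rea\levip(z,q)+L(z-q,z-q)$. Its Levi polynomial at $(z,w)$ is exactly $\levip(z,q)-\levip(w,q)+L(u,w-q)$. The Taylor remainder has first derivatives $o(r)$ and second derivatives $o(1)$ at $w$, so its Levi polynomial is $o(r^2)$. This proves \eqref{eq_cocycle}.

Taking real parts from \eqref{eq_taylor} and imaginary parts from \eqref{eq_cocycle}, we get
\[
-2\lam\,\overline{\levip(z,w)}=h(z)+\lam L(u,u)+i\big(t(z)-t(w)+2\lam\ima L(u,w-q)\big)+o(r^2).
\]
Expand $L$ in the basis $e_1,\dots,e_d$. If the terms belonging to $e_d$ are left out, the right-hand side becomes $g(\Phi_qz,\Phi_qw)+o(r^2)$. Those terms are $O(r|L(u,e_d)|)$, and
\[
L(u,e_d)\,\partial\rho(q)(e_d)=\partial\rho(q)(u)=\levip(z,w)+O(r^2).
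\]
Here $|\partial\rho(q)(e_d)|$ is the norm of $\partial\rho(q)$ with respect to $L$, so it is bounded away from zero. Hence
\[
-2\lam\,\overline{\levip(z,w)}=g(\Phi_qz,\Phi_qw)+O(r|\levip(z,w)|)+o(r^2).
\]
Now take absolute values, use \eqref{eq_Dp}, and take square roots to obtain $(b)$.
\end{proof}

Suppose that $w\in\bdy\Om$, $\|w-q\|=O(r)$ and $s=O(r)$. Then $C(w,s)$ lies within Euclidean distance $O(r)$ of $q$, by \eqref{eq_eucl}. Likewise, $C_\Sg(\Phi_qw,s)$ lies within Euclidean distance $O(r)$ of $0$, by the formula for $g$. So Lemma \ref{lem_chart} applies on both sets, and gives a positive $\de=\de(r)=o(r)$ such that
\begin{equation}\label{eq_sandwich}
C_\Sg(\Phi_qw,s-\de)\subset\Phi_q(C(w,s))\subset C_\Sg(\Phi_qw,s+\de).
\end{equation}
A cut of nonpositive radius is understood to be empty.

The function $D$ need not be a metric, but it has a substitute for the triangle inequality. If $z\in C(w,s)$, we say that $z$ and $w$, in either order, are joined by a \emph{step of length $s$}.

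\begin{cor}\label{cor_balls}
As $r\to0$, the following hold.
\begin{itemize}
\item[$(a)$] $\vol(C(q,r))\sim\alpha r^{2d+2}$ and $\mu(K(q,r))\sim\beta r^{2d}$, uniformly in $q\in\bdy\Om$.
\item[$(b)$] If $q,q'\in\bdy\Om$ are joined by a chain of four steps of total length $r$, then $D(q',q)\leq(1+o(1))r$.
\end{itemize}
\end{cor}

\begin{proof}
For $(a)$, combine \eqref{eq_sandwich}, \eqref{eq_modelvol} and Lemma \ref{lem_chart}$(a)$. In $(b)$, the chain stays within Euclidean distance $O(r)$ of $q$, by \eqref{eq_eucl}. Apply Lemma \ref{lem_chart}$(b)$ and the fact that $D_\Sg$ is a metric.
\end{proof}

Covers with a bounded number of cuts can now be moved in both directions.

\begin{lemma}\label{lem_transfer}
Fix a positive integer $m$ and $\eps\in(0,1)$. The following hold for small $r$, uniformly in $q\in\bdy\Om$ and in the covers.
\begin{itemize}
\item[$(a)$] If $\cov$ is a cover of $K(q,r)$ with $N(\cov)\leq m$ and mesh at most $\eps r$, then
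\[
\beta^{1+\frac1d}\ell(2\eps)\leq r^{-2d-2}N(\cov)^{\frac1d}V(\cov)+o(1).
\]
\item[$(b)$] If $\cov_\Sg$ is a cover of $K_\Sg(0,1)$ with $m$ cuts and mesh at most $\eps/2$, then $K(q,r)$ has a cover $\cov_q$, Borel in $q$, with at most $m$ cuts, mesh at most $\eps r$, and
\[
V(\cov_q)\leq r^{2d+2}\big(V(\cov_\Sg)+o(1)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Consider at most $m$ model cuts of radius $O(r)$. By \eqref{eq_modelvol}, changing their radii by $O(\de)$ changes the volume of their union by $O(m\de r^{2d+1})=o(r^{2d+2})$. We use this below together with \eqref{eq_sandwich} and Lemma \ref{lem_chart}$(a)$. Cuts that miss the ball to be covered are dropped.

$(a)$ The sources in $\cov$ are within $O(r)$ of $q$, by \eqref{eq_eucl}. Replace each $C(w,s)\in\cov$ by $C_\Sg(\Phi_qw,s+\de)$. The new cuts cover $\Phi_q(K(q,r))\supset K_\Sg(0,r-\de)$, and their union has volume $V(\cov)+o(r^{2d+2})$. Dilating by $1/(r-\de)$ gives a competitor for $\ell(2\eps)$ whose volume is at most $r^{-2d-2}V(\cov)+o(1)$.

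$(b)$ Dilate $\cov_\Sg$ by $r+\de$, so that it covers $K_\Sg(0,r+\de)\supset\Phi_q(K(q,r))$. The sources are then within $O(r)$ of $0$. Replace each dilated cut $C_\Sg(y,s)$ by $C(\Phi_q^{-1}y,s+\de)$. The image of this cut under $\Phi_q$ lies between $C_\Sg(y,s)$ and $C_\Sg(y,s+2\de)$. The first inclusion gives the covering property, and the second gives the volume bound.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

Put $A=\mu(\bdy\Om)$ and $T=\ell A^{1+1/d}$. We show that $n^{1/d}v_n\to T$. This is \eqref{eq_main} with
\[
c_d=2\cdot4^{\frac{1-d}{d}}\ell;
\]
in particular, $c_2=\ell$. Fix $\eps\in(0,1/5)$.

\medskip
{\bf 1.} We begin with the lower bound
\begin{equation}\label{eq_lower}
\liminf_{n\to\infty}n^{\frac1d}v_n\geq T.
\end{equation}
By \eqref{eq_vn}, it suffices to consider, along a sequence $n\to\infty$, covers $\cov$ of $\bdy\Om$ with $N(\cov)\leq n$ and $V:=V(\cov)=O(n^{-1/d})$. Their mesh tends to $0$, by Corollary \ref{cor_balls}$(a)$.

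Given a small $r>0$, call a cut \emph{large} if its radius exceeds $\eps r$. Call $q\in\bdy\Om$ \emph{bad} if $K(q,r)$ meets a large cut of $\cov$, and \emph{good} otherwise. Apply Vitali's selection to the large cuts, obtaining disjoint cuts $C(w^i,s_i)$. A bad point is joined to some $w^i$ by four steps of lengths $r,s_i,s_i,s_i$. By Corollary \ref{cor_balls}$(b)$, it lies in $K(w^i,5s_i/\eps)$. Since $s_i>\eps r$, Corollary \ref{cor_balls}$(a)$ gives
\[
\mu(\{q\text{ bad}\})\leq2\beta\sum_i\Big(\frac{5s_i}{\eps}\Big)^{2d}\leq\frac{2\beta\,5^{2d}}{\eps^{2d+2}r^2}\sum_is_i^{2d+2}\leq\frac{\Gamma V}{r^2},
\]
where $\Gamma$ depends only on $\eps$ and $d$. We now choose $r^2=\Gamma V/(\eps A)$. Then $r\to0$, the product $nr^{2d}$ stays bounded, and the good points have measure at least $(1-\eps)A$.

Pick a good point $q$ at random, with law proportional to $\mu$. The cuts of $\cov$ that meet $K(q,r)$ form a cover $\cov(q)$ of that ball, of mesh at most $\eps r$. We claim that, for each $z\in\overline\Om$,
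\begin{equation}\label{eq_kappa}
\mathbb P\big(z\text{ lies in a cut of }\cov(q)\big)\leq\kappa:=\frac{\beta\,((1+5\eps)r)^{2d}}{(1-\eps)A}.
\end{equation}
Indeed, fix a $w$ with $z\in C(w,\eps r)$; if there is none, the probability is zero. Whenever the event occurs, $q$ is joined to $w$ by four steps of lengths $r,\eps r,\eps r,\eps r$. Hence $q\in K(w,(1+4\eps)r)$, and \eqref{eq_kappa} follows from Corollary \ref{cor_balls}$(a)$.

Summing \eqref{eq_kappa} over the sources of the cuts of $\cov$ gives $\E N(\cov(q))\leq\kappa n$. Integrating it over the union of these cuts gives $\E V(\cov(q))\leq\kappa V$. So some good $q$ satisfies
\[
\frac{N(\cov(q))}{\kappa n}+d\,\frac{V(\cov(q))}{\kappa V}\leq d+1.
\]
For this $q$, the inequality of arithmetic and geometric means yields
\[
N(\cov(q))^{\frac1d}V(\cov(q))\leq\kappa^{1+\frac1d}n^{\frac1d}V.
\]
Also, $N(\cov(q))\leq(d+1)\kappa n$ is bounded independently of $n$. Thus Lemma \ref{lem_transfer}$(a)$ applies, and gives
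\[
\ell(2\eps)\leq\left(\frac{(1+5\eps)^{2d}}{(1-\eps)A}\right)^{1+\frac1d}n^{\frac1d}V+o(1).
\]
Letting $n\to\infty$ and then $\eps\to0$ proves \eqref{eq_lower}.

\medskip
{\bf 2.} Next, we construct a random cover of $\bdy\Om$. Since $\ell(\eps/2)\leq\ell$, we can fix a cover $\cov_\Sg$ of $K_\Sg(0,1)$, of mesh at most $\eps/2$ and with $m$ cuts, say, such that
\[
m^{\frac1d}V(\cov_\Sg)<(1+\eps)\beta^{1+\frac1d}\ell.
\]
For large $n$, define $\theta$ and $r$ by
\[
\theta=\frac mn=\frac{\beta\,((1-5\eps)r)^{2d}}{A},
\]
and let $\cov_q$ be the covers given by Lemma \ref{lem_transfer}$(b)$.

Choose independent points $q_1,q_2,\ldots\in\bdy\Om$ with law $\mu/A$. \emph{Keep} a cut of $\cov_{q_k}$ if it contains a boundary point outside $\bigcup_{j<k}K(q_j,r)$, and discard it otherwise. Let $\cov$ be the family of all kept cuts. Almost surely the $q_k$ are dense, so the relative interiors of finitely many $K(q_k,r)$ cover $\bdy\Om$, and $\cov$ is finite. A boundary point that first appears in $K(q_k,r)$ lies in a cut of $\cov_{q_k}$, and that cut is kept. Hence $\cov$ is almost surely a cover of $\bdy\Om$.

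Condition on $q_k$, and let $z$ lie in a cut of $\cov_{q_k}$ with source $w$. Suppose that $q_j\in K(w,(1-4\eps)r)$ for some $j<k$. Consider any cut of $\cov_{q_k}$ containing $z$. Each of its points on $\bdy\Om$ is joined to $q_j$, through its source, $z$ and $w$, by steps of lengths $\eps r,\eps r,\eps r,(1-4\eps)r$. By Corollary \ref{cor_balls}$(b)$, all these points lie in $K(q_j,r)$, so the cut is discarded. By Corollary \ref{cor_balls}$(a)$, each $q_j$ with $j<k$ falls in $K(w,(1-4\eps)r)$ with probability at least $\theta$. Therefore
\[
\mathbb P\big(z\text{ lies in a kept cut of }\cov_{q_k}\mid q_k\big)\leq(1-\theta)^{k-1}.
\]
As in part {\bf 1}, we sum this over the sources in $\cov_{q_k}$, and integrate it over the union of the cuts. Since $\sum_k(1-\theta)^{k-1}=1/\theta$, we obtain
\[
\E N(\cov)\leq\frac m\theta,\qquad\E V(\cov)\leq\frac{r^{2d+2}}{\theta}\big(V(\cov_\Sg)+o(1)\big).
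\]
By the choice of $\theta$, $r$ and $\cov_\Sg$, it follows that, for large $n$,
\begin{equation}\label{eq_means}
\E N(\cov)\leq n,\qquad n^{\frac1d}\,\E V(\cov)\leq\frac{1+\eps}{(1-5\eps)^{2d+2}}\,T.
\end{equation}

\medskip
{\bf 3.} It remains to pass from expectations to a single cover with at most $n$ cuts. Since $\eps$ is arbitrary in \eqref{eq_means}, there are covers $\cov^n$ of $\bdy\Om$ such that
\[
X_n+d\,Y_n\leq d+1+o(1),\qquad\text{where }X_n=\frac{N(\cov^n)}{n},\quad Y_n=\frac{n^{1/d}V(\cov^n)}{T}.
\]
In particular, $V(\cov^n)\to0$. Every $v_k$ is positive, by \eqref{eq_lower} and monotonicity, so $N(\cov^n)\to\infty$. Applying \eqref{eq_lower} again, we get $X_nY_n^d\geq1-o(1)$.

Each limit point $(X,Y)$ of the bounded sequence $(X_n,Y_n)$ thus satisfies $X+d\,Y\leq d+1$ and $XY^d\geq1$. This is the equality case of the inequality of arithmetic and geometric means, so $X=Y=1$. In other words,
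\[
N(\cov^n)\sim n\qquad\text{and}\qquad V(\cov^n)\sim Tn^{-\frac1d}.
\]
For any $\xi>1$, the cover $\cov^{\lfloor n/\xi\rfloor}$ has at most $n$ cuts once $n$ is large. Hence $\limsup n^{1/d}v_n\leq\xi^{1/d}T$. Letting $\xi\to1$ and recalling \eqref{eq_lower}, we obtain Theorem \ref{thm_main}.\qed

\end{document}
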